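\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{pro}[thm]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\setM}{\mathcal{M}}
\newcommand{\leqc}{\leq_{\mathrm{c}}}
\newcommand{\rb}{\underline{r}}
\newcommand{\ra}{\overline{r}}
\newcommand{\Sbid}{\underline{S}}
\newcommand{\Sask}{\overline{S}}
\DeclareMathOperator{\cav}{cav}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sgn}{sgn}
\setlist[enumerate,1]{label=\textup{(\roman*)}}
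\numberwithin{equation}{section}

\begin{document}

\title{Peacocks within the spread:\\ consistency of call quotes with any number of maturities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Finitely many European call prices fit a frictionless martingale model exactly when they can be interpolated by a peacock. Davis and Hobson turned this into explicit inequalities. We solve the corresponding problem for an underlying with a bounded bid-ask spread, for any number of maturities. The bound may be absolute, as in the question raised by Gerhold and G\"ul\"um, or proportional. Our criterion is an explicit backward recursion. It is necessary and sufficient if the spreads around distinct strikes of different maturities do not overlap. For arbitrary strikes, it determines the smallest admissible spread up to a factor of two, and consistency itself is equivalent to a linear program of polynomial size. Conversely, every linear program is a consistency problem: all polytopes occur as coordinate sections of the set of consistent prices, and a strongly polynomial test would yield a strongly polynomial algorithm for linear inequalities. With two assets, consistency is NP-hard even without frictions.
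\end{abstract}

\section{Introduction}

By Strassen's theorem~\cite{St65}, the marginal laws of discrete time martingales are precisely the peacocks, that is, the sequences of measures that increase in convex order~\cite{HiPrRoYo11}. An option market reveals only finitely many numbers about each marginal, namely the prices of the traded calls. Davis and Hobson~\cite{DaHo07} determined when these numbers come from a martingale; see also Carr and Madan~\cite{CaMa05}. Cousot~\cite{Co07} allowed bid and ask prices for the options, and martingale transport with such data is studied in~\cite{LiNuShTi26}. In these papers the underlying trades without friction.

If the underlying has a bid-ask spread, then the martingale is a shadow price inside the spread~\cite{JoKa95}, which need not be the price at which the options are settled. Gerhold and G\"ul\"um~\cite{GeGu20} asked which quotes can be explained by a spread of size at most~$\epsilon$. This question motivated their paper~\cite{GeGu19}, which characterizes the sequences of \emph{known} measures that lie within infinity Wasserstein distance~$\epsilon$ of a peacock. With finitely many strikes the measures are unknown, too. The question was answered in~\cite{GeGu20} for one maturity. For several maturities, that paper has partial results, including necessary conditions in terms of calendar vertical baskets, which were conjectured to be sufficient. Recently, Lee~\cite{Le26} gave a minimal obstruction to consistency and an exact basket operator for two dates. There are also abstract duality theorems for robust hedging under transaction costs~\cite{BaZh16,DoSo14}. As far as we know, no explicit criterion, and no efficient test, has been given for a general number of maturities, either for absolute or for proportional spreads.

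The present paper settles this problem for all spread bounds of the form $e(s)=\epsilon+\lambda s$. The answer has three parts.

First, we attach to the quotes an explicit recursion of functions $\Phi_{T+1}\geq\dots\geq\Phi_1$ on $[0,1]$, with one step for each of the $T$ maturities. The criterion is
\[
  \Phi_1(0)=0,\qquad \Phi_1(1)=m,
\]
where $m$ is the initial shadow price. It characterizes consistency when the strikes are \emph{separated}. For $\lambda=0$, this means that two strikes of different maturities either coincide or differ by at least~$2\epsilon$. Any given strikes are separated once the spread is small enough. Without separation, the criterion is still necessary, and it is sufficient for consistency with the doubled bound~$2e$ (Theorem~\ref{thm:main}).

Second, for arbitrary strikes, consistency is equivalent to a linear program of polynomial size (Theorem~\ref{thm:lp}). If the program is infeasible, we construct an arbitrage (Theorem~\ref{thm:arb}).

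Third, linear programming cannot be avoided when separation fails. With three strikes per maturity, the set of consistent prices has an arbitrary polytope as a coordinate section (Theorem~\ref{thm:univ}). The recursion takes $O(N^2)$ arithmetic operations for $N$ quotes. In contrast, a strongly polynomial test that is exact for all strikes would give a strongly polynomial algorithm for linear inequalities. The existence of such an algorithm is a version of Smale's ninth problem~\cite{Sm98}.

From~\cite{GeGu19} we borrow the idea of passing an extremal element for the convex order from one date to the next. There, this works because the measures of given mean in a ball form a lattice. Here the center of the ball is free, and extremal elements need not exist. We therefore work with integrated quantile functions. In these coordinates, an ask price is a pointwise bound, whereas a bid price requires the choice of one contact point. The recursion lets this choice depend on the point at which $\Phi_t$ is evaluated. The main step is to show that a single choice does equally well, at no cost for separated strikes, and at the cost of a factor of two otherwise.

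Section~\ref{se:not} contains the definitions. The explicit criterion is stated in Section~\ref{se:main} and proved in Section~\ref{se:proof}. Section~\ref{se:lp} deals with arbitrary strikes and with arbitrage, and Section~\ref{se:univ} with universality. Section~\ref{se:two} shows that tractability ends with a second asset, and mentions some open questions.

\section{Notation and preliminaries}\label{se:not}

We write $\setM$ for the set of finitely supported probability measures on~$\R$. Piecewise linear functions are continuous and have finitely many pieces. The words increasing and decreasing are used in the weak sense, and a prime denotes the right derivative.

\begin{definition}
For $\mu,\nu\in\setM$, the relation $\mu\leqc\nu$ means that $\int\phi\,d\mu\leq\int\phi\,d\nu$ for all convex~$\phi$. A sequence $\nu_1\leqc\dots\leqc\nu_T$ is a peacock.
\end{definition}

For $\mu\in\setM$, let $q_\mu$ be the decreasing right-continuous function on $[0,1)$ that has law~$\mu$ under Lebesgue measure. The call function and the integrated quantile function of~$\mu$ are
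\[
  R_\mu(k)=\int(s-k)^+\mu(ds)\quad\text{and}\quad G_\mu(u)=\int_0^u q_\mu(v)\,dv,\quad u\in[0,1].
\]
We denote least concave majorants by $\cav$, and greatest convex minorants by $\conv$.

\begin{prop}\label{prop:G}
Let $\mu,\nu\in\setM$.
\begin{enumerate}
\item The map $\mu\mapsto G_\mu$ is a bijection from $\setM$ onto the concave piecewise linear functions on $[0,1]$ that vanish at~$0$. The slopes of $G_\mu$ are the atoms of~$\mu$, and $G_\mu(1)$ is its mean.
\item $R_\mu(k)=\max_{u\in[0,1]}(G_\mu(u)-ku)$.
\item If $\mu$ and $\nu$ have the same mean, then $\mu\leqc\nu$, $R_\mu\leq R_\nu$ and $G_\mu\leq G_\nu$ are equivalent.
\item For a piecewise linear function $f$ on $[0,1]$ and $u\in[0,1)$,
\begin{equation}\label{eq:minmax}
  (\cav f)'(u)=\inf_{v\leq u}\ \sup_{w>u}\ \frac{f(w)-f(v)}{w-v}.
\end{equation}
\end{enumerate}
\end{prop}

These facts are classical; see~\cite{MuSt02} for the convex order and~\cite{RoWrDy88} for~\eqref{eq:minmax}. To verify the latter, let $[v_0,w_0)\ni u$ be a maximal interval on which $\cav f$ has constant slope~$c$. All quotients with $v=v_0$ are at most~$c$, and all quotients with $w=w_0$ are at least~$c$.

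Interest rates are deterministic, there are no dividends, and all prices and strikes are discounted. A \emph{set of quotes} consists of bid and ask prices $0<\Sbid_0\leq\Sask_0$ for the underlying and, for each maturity $t=1,\dots,T$, of strikes $k_{t,i}>0$ with bid and ask prices
\[
  0\leq\rb_{t,i}\leq\ra_{t,i},\qquad i=1,\dots,N_t.
\]
We assume $N_t\geq1$ and put $N=\sum_tN_t$. A measure $\mu$ \emph{matches} the quotes of maturity~$t$ if $R_\mu(k_{t,i})\in[\rb_{t,i},\ra_{t,i}]$ for all~$i$.

\begin{definition}\label{def:cons}
Let $e(s)=\epsilon+\lambda s$ with $\epsilon\geq0$ and $0\leq\lambda<1$. An \emph{$e$-model} is a finite filtered probability space with a martingale $M\geq0$ and an adapted process~$S$, such that $M_0$ is a constant in $[\Sbid_0,\Sask_0]$ and
\[
  |M_t-S_t|\leq e(S_t),\qquad t=1,\dots,T.
\]
It has \emph{cap}~$b$ if $S_t\leq b$ for all~$t$. It is \emph{calibrated} if the law of each $S_t$ matches the quotes of maturity~$t$. The quotes are \emph{$e$-consistent} if a calibrated $e$-model exists.
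\end{definition}

Thus $S$ is the price used for cash settlement, and $M$ is the shadow price. Every model has a cap, and we always take caps larger than $\Sask_0$ and all strikes. Throughout, the given bound~$e$ satisfies
\[
  \epsilon+\lambda>0,\qquad\lambda<\tfrac12,\qquad e(k)\leq k\quad\text{for all strikes }k.
\]
The last condition allows us to replace $S_t$ by $S_t\vee\frac{\epsilon}{1-\lambda}$ in any calibrated $e$-model.

\begin{lem}\label{le:marg}
Let $\mu_t,\nu_t\in\setM$ for $1\leq t\leq T$. There is an $e$-model with $S_t\sim\mu_t$ and $M_t\sim\nu_t$ if and only if $(\nu_t)$ is a peacock on $[0,\infty)$ with mean in $[\Sbid_0,\Sask_0]$ and
\begin{equation}\label{eq:quant}
  |q_{\nu_t}-q_{\mu_t}|\leq e(q_{\mu_t}),\qquad t=1,\dots,T.
\end{equation}
The same holds with $2e$ in place of~$e$.
\end{lem}

\begin{proof}
The maps $s\mapsto s\pm e(s)$ are increasing, so the inequalities $S_t-e(S_t)\leq M_t\leq S_t+e(S_t)$ pass to the quantile functions. Conversely, Strassen's theorem gives a martingale with marginals~$\nu_t$ on a finite path space. Given its path, draw $S_1,\dots,S_T$ independently, where $S_t$ has the conditional law of $q_{\mu_t}$ given $q_{\nu_t}=M_t$. Then $M$ is a martingale in the filtration generated by $(M,S)$.
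\end{proof}

For $\lambda=0$, condition~\eqref{eq:quant} says that the infinity Wasserstein distance of $\mu_t$ and $\nu_t$ is at most~$\epsilon$; compare Section~9 of~\cite{GeGu19}. By Lemma~2.7 in~\cite{GeGu20}, our notion then agrees with the $\epsilon$-consistency of that paper, which in addition asks the data to satisfy $\Sask_0-\Sbid_0\leq\epsilon$. The case $\epsilon=0$ corresponds to proportional transaction costs.

\begin{pro}\label{pr:main}
Which sets of quotes are $e$-consistent?
\end{pro}

\section{Consistency of call quotes: an explicit criterion}\label{se:main}

Fix $m\in[\Sbid_0,\Sask_0]$ and a cap~$b$. For $u\in[0,1]$, put
\[
  A_t(u)=\min\Big\{bu,\ \min_{1\leq j\leq N_t}(\ra_{t,j}+k_{t,j}u)\Big\},\qquad B_{t,i}(u)=\rb_{t,i}+k_{t,i}u.
\]
The function $A_t$ is concave and increasing, and $A_t(0)=0$. By Proposition~\ref{prop:G}, a measure $\mu$ is supported in $(-\infty,b]$ and matches the quotes of maturity~$t$ if and only if
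\begin{equation}\label{eq:match}
  G_\mu\leq A_t,\quad\text{and for each $i$ there is a $p\in[0,1]$ with }G_\mu(p)\geq B_{t,i}(p).
\end{equation}
Such a $p$ must lie in the compact interval
\[
  I_{t,i}=\{p\in[0,1]:B_{t,i}(p)\leq A_t(p)\}.
\]
One may think of $p$ as the unquoted price of a digital option with strike~$k_{t,i}$. We add an index $i=0$, with $B_{t,0}=0$ and $I_{t,0}=\{0\}$. Finally, let
\[
  \rho(v,y)=y+|\epsilon v+\lambda y|,
\]
which is increasing in~$y$. Starting from $\Phi_{T+1}(u)=\min\{m,(b+e(b))u\}$, we define, for $t=T,\dots,1$,
\begin{equation}\label{eq:rec}
  \Phi_t(u)=\Phi_{t+1}(u)\wedge\min_{0\leq i\leq N_t}\ \max_{p\in I_{t,i}}
  \Big(\Phi_{t+1}(p)+\rho\big(u-p,\,A_t(u)-B_{t,i}(p)\big)\Big),
\end{equation}
where $\max\emptyset=-\infty$.

\begin{definition}
The \emph{band} of a strike $k$ is the open interval $(k-e(k),k+e(k))$. The strikes are \emph{separated} if any two strikes of different maturities are equal or have disjoint bands.
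\end{definition}

Strikes of the same maturity may be arbitrarily close. The following theorem is our first main result.

\begin{thm}\label{thm:main}
Consider the condition that, for some $m\in[\Sbid_0,\Sask_0]$ and some cap~$b$,
\begin{equation}\label{eq:test}
  \Phi_1(0)=0\quad\text{and}\quad\Phi_1(1)=m.
\end{equation}
\begin{enumerate}
\item For separated strikes, the quotes are $e$-consistent if and only if this condition holds.
\item For arbitrary strikes, the condition is necessary for $e$-consistency and sufficient for $2e$-consistency.
\end{enumerate}
\end{thm}

The proof is constructive: the functions $\Phi_t$ themselves are the integrated quantile functions of the shadow price.

The two parameters are easy to handle. We always have $\Phi_1(0)\leq0$ and $\Phi_1(1)\leq m$. By induction, $\Phi_t$ increases with~$b$, and so~\eqref{eq:test} persists when $b$ is enlarged. Likewise, $\Phi_t$ increases and $\Phi_t-m$ decreases with~$m$. Hence the first equation in~\eqref{eq:test} bounds $m$ from below, and the second one bounds it from above.

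If we formally put $e=0$, then~\eqref{eq:test} says that $A_t(1)\geq m$ for all~$t$, and that each line $B_{t,i}$ lies somewhere on or below $\min\{m,A_t,\dots,A_T\}$. This is the conjugate form of the convex hull condition of Davis and Hobson~\cite{DaHo07}.

Three quotes suffice to show that separation is needed in part~(i), and that the factor~$2$ in part~(ii) cannot be lowered below~$3/2$.

\begin{exa}\label{ex:gap}
Let $e\equiv1$, $D\geq2$, $r=D/(D+1)$, $\Sbid_0=\Sask_0=m=2D$, and $b=3D$. At maturity~$1$, the strikes $D$ and $m$ have prices $D$ and~$r$. At maturity~$2$, the strike $m-1$ has price~$0$. Bid and ask prices agree. Then $\Phi_2(u)=mu$ and
\[
  A_1(u)-mu=\min\{Du,\,r,\,D(1-u)\}\geq0 .
\]
In~\eqref{eq:rec} for $t=1$, take $p=0$ for $i=0$, and $p=1$ for the strike~$D$. For the strike~$m$, whose interval is $[1-r,r]$, take $p=r$ if $u\leq\frac12$, and $p=1-r$ otherwise. All resulting terms are at least~$mu$, and so~\eqref{eq:test} holds.

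Now consider a calibrated model for a constant bound~$\epsilon'$. Since $S_2\leq m-1$, we have $M_1-m\leq\epsilon'-1$, and in particular $\epsilon'\geq1$. With $p=\pp[S_1>m]$, the quotes of maturity~$1$ give
\begin{align*}
  r&=\E(S_1-m)^+\leq p(2\epsilon'-1),\\
  r&\leq\E(m-S_1)^+\leq(1-p)\epsilon'+\E[M_1-m;\,S_1>m]\leq\epsilon'-p.
\end{align*}
Thus $r\leq(\epsilon'-r)(2\epsilon'-1)$. For fixed $\epsilon'\in[1,3/2)$, this fails when $D$ is large.
\end{exa}

\section{Proof and ramifications of Theorem~\ref{thm:main}}\label{se:proof}

The maximizer $p$ in~\eqref{eq:rec} depends on~$u$, whereas~\eqref{eq:match} asks for one point per quote. The next lemma supplies that point.

\begin{lem}\label{le:cone}
Let $\gamma$ be concave and piecewise linear on a non-empty compact interval~$J$, and put
\[
  H(\tau)=\max_{\sigma\in J}\big(\gamma(\sigma)+|\tau-\sigma|\big),\qquad\tau\in\R.
\]
Suppose that $\kappa=2$, or that $\kappa=1$ and $\gamma$ has no slope in $(-1,1)$. Then there is a $\sigma_0\in J$ such that $h(\tau)=\gamma(\sigma_0)+\kappa|\tau-\sigma_0|$ satisfies
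\[
  h\geq\gamma\ \text{ on }J,\qquad h\geq H\ \text{ outside the interior of }J.
\]
\end{lem}

\begin{proof}
For $\kappa=1$, let $\sigma_0$ maximize~$\gamma$. Then $\gamma(\sigma)\leq\gamma(\sigma_0)-|\sigma-\sigma_0|$ on~$J$, and the triangle inequality gives $h=H$.

For $\kappa=2$, let $\sigma^\pm$ maximize $\gamma(\sigma)\pm\sigma$. Comparing the two points shows that $D=\sigma^+-\sigma^-\geq0$ and $\gamma(\sigma^+)-\gamma(\sigma^-)=cD$ for some $c\in[-1,1]$. Set
\[
  \theta=\frac{1+c}{2+c},\qquad\sigma_0=\sigma^-+\theta D .
\]
Since $\sigma^-\leq\sigma_0\leq\sigma^+$, the function $\gamma(\sigma)+\sigma$ increases to the left of~$\sigma_0$, and $\gamma(\sigma)-\sigma$ decreases to its right. Hence $h\geq\gamma$ on~$J$. By concavity, $\gamma(\sigma_0)\geq\gamma(\sigma^-)+\theta cD$. For $\tau\leq\min J$ we have $H(\tau)=\gamma(\sigma^+)+\sigma^+-\tau$, and so
\begin{align*}
  h(\tau)-H(\tau)&=\gamma(\sigma_0)-\gamma(\sigma^+)-(\sigma^+-\sigma_0)+(\sigma_0-\tau)\\
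  &\geq\big(\theta-(1-\theta)(1+c)\big)D=0.
\end{align*}
For $\tau\geq\max J$ we have $H(\tau)=\gamma(\sigma^-)+\tau-\sigma^-$, and so
\begin{align*}
  h(\tau)-H(\tau)&=\gamma(\sigma_0)-\gamma(\sigma^-)-(\sigma_0-\sigma^-)+(\tau-\sigma_0)\\
  &\geq\big(1-\theta-\theta(1-c)\big)D=(1-\theta)c^2D\geq0.\qedhere
\end{align*}
\end{proof}

We can now analyze one step of the recursion.

\begin{prop}\label{prop:step}
Fix~$t$. Suppose that $\Phi_{t+1}$ is concave, increasing and piecewise linear, and that no $I_{t,i}$ is empty.
\begin{enumerate}
\item The function $\Phi_t$ is concave, increasing and piecewise linear. Each of its slopes is a slope of $\Phi_{t+1}$, or equals $k\pm e(k)$ with $k\in\{k_{t,1},\dots,k_{t,N_t},b\}$.
\item Suppose that $\kappa=2$, or that $\kappa=1$ and no slope of $\Phi_{t+1}$ lies in the band of a strike of maturity~$t$. Then there is a $\mu\in\setM$ that satisfies~\eqref{eq:match} and $|\Phi_t'-q_\mu|\leq\kappa\,e(q_\mu)$.
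\end{enumerate}
\end{prop}

\begin{proof}
We drop the index $t$ from $A$, $B_i$, $I_i$ and~$k_i$. For a $2$-Lipschitz function $h$ on~$\R$, write
\[
  \widehat h(u,y)=y+h(\epsilon u+\lambda y).
\]
As $2\lambda<1$, the map $\widehat h(u,\cdot)$ is an increasing bijection of~$\R$. Put $\tau_i(p)=\epsilon p+\lambda B_i(p)$ and $J_i=\tau_i(I_i)$. For $i\geq1$, the map $\tau_i$ has slope $e(k_i)>0$, and $I_0$ is a single point. We may thus define a concave function $\gamma_i$ on $J_i$ by
\[
  \gamma_i(\tau_i(p))=\Phi_{t+1}(p)-B_i(p),\qquad p\in I_i.
\]
Let $H_i$ be associated with $\gamma_i$ as in Lemma~\ref{le:cone}. It is $1$-Lipschitz and piecewise linear, and~\eqref{eq:rec} reads
\[
  \Phi_t=\min_iF_i,\qquad F_i(u)=\Phi_{t+1}(u)\wedge\widehat H_i(u,A(u)).
\]
We will use two observations.
\begin{itemize}
\item[(a)] If $u\in I_i$, and $h$ is $2$-Lipschitz with $h\geq\gamma_i$ on~$J_i$, then
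\[
  \widehat h(u,A(u))\geq\widehat h(u,B_i(u))\geq\Phi_{t+1}(u).
\]
\item[(b)] If $u$ lies to the left of~$I_i$, then $\epsilon u+\lambda A(u)\leq\min J_i$. If it lies to the right, then $\epsilon u+\lambda A(u)\geq\max J_i$. Indeed, $A$ is increasing, and it agrees with $B_i$ at the endpoint of $I_i$ next to~$u$.
\end{itemize}

(i) By~(a), $F_i=\Phi_{t+1}$ on~$I_i$. By~(b), the function $\widehat H_i(u,A(u))$ equals $(1-\lambda)A(u)-\epsilon u$ plus a constant to the left of~$I_i$, and $(1+\lambda)A(u)+\epsilon u$ plus a constant to the right. So $F_i$ is piecewise linear, has slopes of the stated form, and has no convex kink outside~$I_i$. It has none in $I_i$ either, because there it touches its concave majorant~$\Phi_{t+1}$. Hence each $F_i$ is concave, and so is their minimum. All the listed slopes are non-negative.

(ii) For $i\geq1$, the slopes of $\gamma_i$ have the form $(x-k_i)/e(k_i)$, where $x$ is a slope of~$\Phi_{t+1}$. Thus Lemma~\ref{le:cone} applies to every $\gamma_i$ with the given~$\kappa$. It yields $p_i\in I_i$ and a $\kappa$-Lipschitz function $h_i$ with
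\begin{equation}\label{eq:tip}
  \widehat h_i(p_i,B_i(p_i))=\Phi_{t+1}(p_i).
\end{equation}
Moreover, $\widehat h_i(u,A(u))\geq F_i(u)$ for all~$u$. This follows from~(a) for $u\in I_i$, and from~(b) for $u\notin I_i$. Therefore the $\kappa$-Lipschitz function $h=\min_i(H_i\wedge h_i)$ satisfies
\begin{equation}\label{eq:same}
  \Phi_t(u)=\Phi_{t+1}(u)\wedge\widehat h(u,A(u)),\qquad u\in[0,1].
\end{equation}
Define $f$ implicitly by
\[
  \widehat h(u,f(u))=\Phi_t(u).
\]
Since $h$ and $\Phi_t$ are piecewise linear, so is~$f$. By~\eqref{eq:same}, we have $f\leq A$. The number $\widehat h(p_i,B_i(p_i))$ is at most $\Phi_{t+1}(p_i)$ by~\eqref{eq:tip}, and at most $\widehat h(p_i,A(p_i))$ because $p_i\in I_i$. So it is at most $\Phi_t(p_i)$, which means that $f(p_i)\geq B_i(p_i)$. The index $i=0$ gives $f(0)=0$. Let $\mu$ be the measure with $G_\mu=\cav f$. As $A$ is concave, $\mu$ satisfies~\eqref{eq:match}.

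It remains to compare the quantiles. Let $s$ and $x$ be the difference quotients of $f$ and $\Phi_t$ over the same interval. Since $\Phi_t(u)-f(u)=h(\epsilon u+\lambda f(u))$, we have $|x-s|\leq\kappa|e(s)|$. If $e(s)$ were negative, then $s<0\leq x$ and $\kappa|e(s)|\leq\kappa\lambda|s|<|x-s|$, which is impossible. Hence
\[
  s-\kappa\,e(s)\leq x\leq s+\kappa\,e(s).
\]
Both bounds are increasing affine functions of~$s$. Formula~\eqref{eq:minmax}, applied to $f$ and to $\Phi_t=\cav\Phi_t$, shows that they also hold for $s=q_\mu(u)$ and $x=\Phi_t'(u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with sufficiency. Assume~\eqref{eq:test}, and enlarge $b$ so that $b-e(b)$ lies above all bands. Since $\Phi_1\leq\Phi_t\leq\Phi_{T+1}$, we have $\Phi_t(0)=0$ and $\Phi_t(1)=m$ for all~$t$, and no $I_{t,i}$ is empty. By Propositions~\ref{prop:step}~(i) and~\ref{prop:G}, $\Phi_t=G_{\nu_t}$ for a peacock $(\nu_t)$ on $[0,\infty)$ with mean~$m$. Proposition~\ref{prop:step}~(ii) with $\kappa=2$ and Lemma~\ref{le:marg} give a calibrated $2e$-model. Every slope of $\Phi_{t+1}$ is~$0$, or $b\pm e(b)$, or an endpoint of the band of a strike of maturity greater than~$t$. For separated strikes, none of these numbers lies in a band of maturity~$t$. We may then take $\kappa=1$, and obtain a calibrated $e$-model.

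For necessity, take a calibrated $e$-model with $M_0=m$, cap~$b$, and marginals $\mu_t,\nu_t$. We claim that
\begin{equation}\label{eq:dom}
  G_{\nu_t}\leq\Phi_t,\qquad t=1,\dots,T.
\end{equation}
We have $G_{\nu_t}\leq\Phi_{t+1}$. For $t=T$ this holds because $0\leq M_T\leq b+e(b)$, and for $t<T$ by backward induction and $\nu_t\leqc\nu_{t+1}$. Given~$i$, choose $p\in I_{t,i}$ with $G_{\mu_t}(p)\geq B_{t,i}(p)$. Integrating~\eqref{eq:quant} between $p$ and~$u$ gives
\begin{align*}
  G_{\nu_t}(u)&\leq G_{\nu_t}(p)+\rho\big(u-p,\,G_{\mu_t}(u)-G_{\mu_t}(p)\big)\\
  &\leq\Phi_{t+1}(p)+\rho\big(u-p,\,A_t(u)-B_{t,i}(p)\big).
\end{align*}
This proves~\eqref{eq:dom}. Evaluating it for $t=1$ at $u=0$ and $u=1$ gives~\eqref{eq:test}.
\end{proof}

By~\eqref{eq:dom}, the model that we constructed is extremal at all dates at once.

\begin{cor}
Let the strikes be separated, let $b-e(b)$ lie above all bands, and assume~\eqref{eq:test}. Among the calibrated $e$-models with $M_0=m$ and cap~$b$, there is one that maximizes $\E\,\phi(M_t)$ for every $t$ and every convex~$\phi$. In this model, $M_t$ has integrated quantile function~$\Phi_t$.
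\end{cor}

\begin{rem}
By Proposition~\ref{prop:step}~(i), all functions in the recursion have $O(N)$ pieces. For each pair $(t,i)$, computing $I_{t,i}$, $H_i$ and~$F_i$, and updating the minimum, takes $O(N)$ arithmetic operations and comparisons. For given $m$ and~$b$, condition~\eqref{eq:test} is thus checked in $O(N^2)$ operations.
\end{rem}

\section{Consistency of call quotes: arbitrary strikes}\label{se:lp}

We now give an exact answer to Problem~\ref{pr:main} without separation. In the frictionless case, it is well known that the martingale can be moved onto the grid of strikes~\cite{DaHo07,HoNe17}. Here the appropriate grid consists of the endpoints of the bands. For a cap~$b$, put
\begin{align*}
  \mathcal X&=\{0\}\cup\{k\pm e(k):k\text{ is a strike or }k=b\},\\
  \Gamma_b&=\{(s,x):s\leq b,\ x\geq0,\ |x-s|\leq e(s)\}.
\end{align*}
The lines $s=k_{t,i}$, $1\leq i\leq N_t$, and $x=y$, $y\in\mathcal X$, cut the compact convex polygon $\Gamma_b$ into convex cells. Let $V_t$ be the set of their vertices. The corners of~$\Gamma_b$, and the points where a line $s=k_{t,i}$ meets its boundary, have their second coordinate in~$\mathcal X$. Hence this is true for all points of~$V_t$, and $|V_t|\leq(2N+3)(N_t+2)$.

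\begin{thm}\label{thm:lp}
There is a calibrated $e$-model with cap~$b$ if and only if there are $m\in[\Sbid_0,\Sask_0]$ and probability vectors $\pi_t$ on~$V_t$ such that
\begin{equation}\label{eq:lp}
\begin{aligned}
  \textstyle\sum_{V_t}x\,\pi_t(s,x)&=m, && 1\leq t\leq T,\\
  \textstyle\sum_{V_t}(s-k_{t,i})^+\pi_t(s,x)&\in[\rb_{t,i},\ra_{t,i}], && 1\leq t\leq T,\ 1\leq i\leq N_t,\\
  \textstyle\sum_{V_t}(x-y)^+\pi_t(s,x)&\leq\textstyle\sum_{V_{t+1}}(x-y)^+\pi_{t+1}(s,x),\quad && 1\leq t<T,\ y\in\mathcal X.
\end{aligned}
\end{equation}
For rational data, $e$-consistency (with no cap prescribed) can be decided in polynomial time.
\end{thm}

\begin{proof}
Given a model, distribute each atom of $(S_t,M_t)$ over the vertices of a cell that contains it, keeping its barycenter. This yields~$\pi_t$. All functions integrated against $\pi_t$ in~\eqref{eq:lp} are affine on each cell, so their expectations do not change.

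Conversely, the second marginals $\nu_t$ of a solution live on~$\mathcal X$ and have mean~$m$. Their call functions are ordered on~$\mathcal X$, hence everywhere. The coupling $\pi_t$ implies~\eqref{eq:quant} as in the proof of Lemma~\ref{le:marg}, and that lemma gives a model.

Once $b-e(b)$ exceeds all endpoints of bands, \eqref{eq:lp} is a system of fixed polynomial size whose coefficients are affine in~$b$. Its feasibility depends only on the signs of the minors of its augmented matrix. These minors are polynomials in~$b$ whose coefficients have polynomial bit size. By Cauchy's bound for the roots, there is an explicit $b_0$ of polynomial bit size beyond which none of the signs changes. So the quotes are $e$-consistent if and only if~\eqref{eq:lp} is feasible for $b=b_0$. Linear feasibility is decidable in polynomial time~\cite{GrLoSc88}.
\end{proof}

We next show that inconsistent quotes can be exploited. A \emph{scenario} with cap~$b$ is a sequence of prices $\Sbid_t\leq S_t\leq\Sask_t$, $1\leq t\leq T$, such that $(S_t,\Sbid_t)$ and $(S_t,\Sask_t)$ lie in~$\Gamma_b$. A \emph{semi-static strategy} starts without capital, trades the options at time~$0$, and trades the underlying at times $0,\dots,T$, depending on the prices seen so far. It buys at the ask, sells at the bid, is self-financing, and ends without shares. The rebalancing step below is familiar from superhedging under transaction costs~\cite{RoToZa08}.

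\begin{thm}\label{thm:arb}
The quotes fail to be $e$-consistent if and only if, for every cap~$b$, there is a semi-static strategy whose final wealth is positive in all scenarios with cap~$b$.
\end{thm}

\begin{proof}
In a calibrated model with $S\geq0$, put $\Sbid_t=S_t\wedge M_t$ and $\Sask_t=S_t\vee M_t$ for $t\geq1$. Trading at these prices is no better than trading at~$M$, so every semi-static strategy has non-positive expected final wealth.

Now let the quotes be inconsistent, and fix~$b$. By the previous proof, the vectors of call prices generated by $e$-models with cap~$b$ form a polytope. It is disjoint from the box $\prod[\rb_{t,i},\ra_{t,i}]$. Strict separation gives a portfolio of calls with payoffs $\phi_t(S_t)$ and cost~$c$, and a $\delta>0$, such that $\sum_t\E\,\phi_t(S_t)\geq c+\delta$ in all these models. On $[0,b+e(b)]$, define the piecewise linear functions
\[
  \psi_t(x)=\min\{\phi_t(s):(s,x)\in\Gamma_b\},\qquad W_{T+1}=0,\qquad W_t=\conv(\psi_t+W_{t+1}).
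\]
Starting from $M_0=m$, split $M_{t-1}$ into at most two points that realize the convex hull, and let $S_t$ attain the minimum in $\psi_t(M_t)$. This model has $\sum_t\E\,\phi_t(S_t)=W_1(m)$. Therefore $W_1\geq c+\delta$ on $[\Sbid_0,\Sask_0]$.

Represent a position by the affine function $\ell(x)=\text{cash}+\text{shares}\cdot x$. Suppose that, before the underlying is traded at time~$t$, we have $\ell+W_{t+1}\geq\delta$ on $[\Sbid_t,\Sask_t]$. This is true for $t=0$, where $\ell=-c$. Let $x^*$ minimize $\ell+W_{t+1}$ over this interval. There is a subgradient $g$ at $x^*$ with $g(x-x^*)\geq0$ on the interval. Thus $x^*=\Sbid_t$ if $g>0$, and $x^*=\Sask_t$ if $g<0$. We may therefore change the number of shares by~$-g$ at the price~$x^*$. The new position $\ell(x)-g(x-x^*)$ is at least $\delta-W_{t+1}(x)$ on all of $[0,b+e(b)]$. At time $t+1$ we receive $\phi_{t+1}(S_{t+1})$, which is at least $\psi_{t+1}\geq W_{t+1}-W_{t+2}$ on $[\Sbid_{t+1},\Sask_{t+1}]$. So the supposition holds again. Liquidation at time~$T$ leaves at least~$\delta$.
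\end{proof}

The strategy may have to depend on~$b$. This happens already without frictions, and is the weak arbitrage of~\cite{DaHo07}.

\section{Consistency of call quotes: universality}\label{se:univ}

One might hope that a refinement of~\eqref{eq:rec} makes the linear program superfluous. Our second main result shows that every system of linear inequalities is an instance of Problem~\ref{pr:main}. A result in the same spirit is known for three-way transportation problems~\cite{DeOn06}. In this section $\lambda=0$, and by scaling we take $\epsilon=1$.

\begin{thm}\label{thm:univ}
Let $P=\{\xi\in\R^d:\sum_ja_{l,j}\xi_j\leq c_l,\ 1\leq l\leq L\}$ be contained in $[-1,1]^d$, and let $0\leq d_0\leq d$. There are a number $\delta>0$ and a set of quotes, with $d_0$ designated options, such that the following holds.
\begin{enumerate}
\item There are $O(dL)$ maturities with at most three strikes each, and all bid and ask prices agree. The quotes are obtained from $(a_{l,j})$ and $(c_l)$ by a number of arithmetic operations that is polynomial in $d$ and~$L$.
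\item Add $\delta\xi_j$ to the price of the $j$-th designated option, where $\xi_1,\dots,\xi_{d_0}\in[-1,1]$. The resulting quotes are consistent if and only if $(\xi_1,\dots,\xi_{d_0})$ extends to a point of~$P$.
\end{enumerate}
In particular, for $d_0=0$ the quotes are consistent if and only if $P\neq\emptyset$.
\end{thm}

We store numbers as small perturbations of the call function of the shadow price. The next lemma shows that three strikes can force one stored number to exceed any prescribed average of two others.

\begin{lem}\label{le:gate}
Let $x<z<y$ and $\theta\in[0,1]$, and put $k_1=x-1$, $k_2=z+1-2\theta$, $k_3=y+1$. If $|s-w|\leq1$, then
\[
  (s-k_2)^+-\theta(s-k_1)^+-(1-\theta)(s-k_3)^+\leq(w-z)^+-\theta(w-x)^+-(1-\theta)(w-y)^+.
\]
\end{lem}

\begin{proof}
The left side is the maximum of the decreasing function $-\theta(s-k_1)^+$ and the increasing function $s-k_2-\theta(s-k_1)-(1-\theta)(s-k_3)^+$, which meet at~$k_2$. The right side is the maximum of the two analogous functions of~$w$, formed with $x,z,y$. These coincide with the first function at $s=w-1$ and the second at $s=w+1$, respectively.
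\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:univ}]
\textbf{The quotes.} Let $n=2d+dL+2$, $\omega=1/(n+1)$ and $\delta=\omega/3$. Let $\bar\nu$ be uniform on the \emph{sites} $0,4,\dots,4n$, let $\bar R$ be its call function, and put $\Sbid_0=\Sask_0=2n$. For $1\leq j\leq d$, set
\[
  x_j^+=8j-4,\qquad w_j=8j-2,\qquad x_j^-=8j.
\]
Note that $\bar R$ is affine on $[x_j^+,x_j^-]$. Label the $dL$ sites that follow $x_d^-$ as $z_{l,j}$, in such a way that $z_{l,1}>\dots>z_{l,d}$ for each~$l$. Put $z_{l,0}=w_0=4(n-1)$ and
\[
  \Lambda_{l,j}=1+|c_l|+\sum_{i\leq j}|a_{l,i}|,\qquad 0\leq j\leq d.
\]
The maturities come in four consecutive groups.
\begin{enumerate}[label=(\arabic*)]
\item For each $0\leq j\leq d$, a maturity with the strike $w_j+1$ and the price $\bar R(w_j)$.
\item For each $1\leq j\leq d_0$, a maturity with the strikes $w_j-1$ and $w_j+1$, and the prices $\bar R(w_j-1)+\delta\xi_j$ and $\bar R(w_j+1)$. The first of these is the $j$-th designated option.
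\item For each $l$, and for $j=1,\dots,d$ in this order, a maturity with the strikes $k_1,k_2,k_3$ of Lemma~\ref{le:gate}. Here $\theta=|a_{l,j}|/\Lambda_{l,j}$, $z=z_{l,j}$ and $y=z_{l,j-1}$. We take $x=x_j^+$ if $a_{l,j}\geq0$, and $x=x_j^-$ otherwise. With $\bar p=\bar\nu((z,\infty))+\omega/2$, the prices are
\[
  \bar R(x)+2\bar p-\omega,\qquad\bar R(z)+2\theta\bar p-\omega,\qquad\bar R(y)-\omega.
\]
\item For each~$l$, a maturity with the strike $z_{l,d}-1$ and the price $\bar R(z_{l,d})+\delta c_l/\Lambda_{l,d}$.
\end{enumerate}

\textbf{From a model to a point of $P$.} Given a calibrated model, put $v_t=(R_{\nu_t}-\bar R)/\delta$. This increases with~$t$, so a lower bound obtained at one maturity holds at all later ones.

Group~(1) gives $v_t(w_j)\geq0$, because $S_t\leq M_t+1$. For $j>d_0$, define $\xi_j=v_t(x_j^+)$ at the maturity belonging to~$w_j$. As $v_t$ is convex on $[x_j^+,x_j^-]$, we get $v_t(x_j^-)\geq-\xi_j$. In group~(2), the difference of the two payoffs is increasing in~$S_t$. Comparing it with its values at $M_t\pm1$ yields
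\[
  v_t(w_j)-v_t(x_j^-)\leq\xi_j\leq v_t(x_j^+)-v_t(w_j).
\]
After the first two groups we thus have $v_t(x_j^\pm)\geq\pm\xi_j$ for $1\leq j\leq d$, and $v_t(z_{l,0})\geq0$. In group~(3), taking expectations in Lemma~\ref{le:gate} gives
\[
  v_t(z)\geq\theta v_t(x)+(1-\theta)v_t(y).
\]
Since $1-\theta=\Lambda_{l,j-1}/\Lambda_{l,j}$, induction shows that $\Lambda_{l,j}v_t(z_{l,j})\geq\sum_{i\leq j}a_{l,i}\xi_i$ from the maturity of $(l,j)$ on. Finally, group~(4) gives $\Lambda_{l,d}v_t(z_{l,d})\leq c_l$, because $S_t\geq M_t-1$. Hence $\xi\in P$.

\textbf{From a point of $P$ to a model.} Given $\xi\in P$, let $v$ be continuous, affine between neighboring sites, and zero outside $(0,w_0)$, with
\[
  v(x_j^\pm)=\pm\xi_j,\qquad v(z_{l,j})=\Lambda_{l,j}^{-1}\sum_{i\leq j}a_{l,i}\xi_i.
\]
Then $|v|\leq1$ and $|v'|\leq\frac12$. So $R=\bar R+\delta v$ is the call function of a probability measure~$\nu$ on the sites with mean~$2n$. Its tail probabilities differ from those of $\bar\nu$ by at most $\delta/2$, and $\nu(\{4n\})=\omega$. We take $M_t=M\sim\nu$ for all $t\geq1$, and specify $S_t$ for each group.

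In group~(1), take $S_t=M+1$; this fits because $v(w_j)=0$. In group~(2), take $S_t=M$, except that $S_t=4n+\delta\xi_j/(2\omega)$ on $\{M=4n\}$. This fits because $v(w_j\mp1)=\pm\xi_j/2$.

In group~(3), let $p=\bar p+\delta(v(y)-v(x))/2$. As $|p-\bar p|\leq\delta=(\omega-\delta)/2$, we have $\nu((z,\infty))\leq p\leq\nu([z,\infty))$. After splitting atoms of the probability space, there is an event $E$ of probability~$p$ with $\{M>z\}\subseteq E\subseteq\{M\geq z\}$. Let $S_t=M+1$ on $E$ and $S_t=M-1$ off~$E$, except that $S_t=4n-\delta v(y)/\omega$ on $\{M=4n\}$. With $\zeta=-\omega-\delta v(y)$, the three calls are worth
\[
  R(x)+2p+\zeta,\qquad R(z)+2\theta p+\zeta,\qquad R(y)+\zeta.
\]
These are the quoted prices, since $v(z)=\theta v(x)+(1-\theta)v(y)$.

In group~(4), write $z=z_{l,d}$. As $\xi\in P$, the quote exceeds $R(z)$ by a number in $[0,2\delta]$. Since $R(z-1)\geq R(z)+\omega$, it is matched by $S_t=M-\eta$ for some $\eta\in[0,1]$.
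\end{proof}

All strikes in this construction are odd integers, except for the middle strikes of group~(3). These alone violate separation.

\begin{cor}\label{cor:hard}
Fix any constant spread bound $\epsilon>0$.
\begin{enumerate}
\item There is no number $C$ such that, for all strikes and initial prices, the consistent call price vectors are described by linear inequalities with at most $C$ distinct coefficients each.
\item For rational~$\epsilon$, deciding consistency is P-complete under logarithmic space reductions.
\item For rational~$\epsilon$, a strongly polynomial consistency test would yield a strongly polynomial test for the feasibility of arbitrary rational linear inequalities. This holds even if $m$ and a cap are prescribed.
\end{enumerate}
\end{cor}

\begin{proof}
(i) Take $d=d_0=C+1$ and $P=\{\xi\in[-1,1]^d:\sum_jj\xi_j\leq0\}$. For each $n$, some inequality of the description holds on~$P$ and fails at $(1/n,\dots,1/n)$. Normalize the vector of its coefficients at the designated options. Any limit point of these vectors is an outer normal of $P$ at~$0$, hence proportional to $(1,\dots,d)$. So some inequality has more than $C$ distinct coefficients.

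(ii) Feasibility in the unit cube, with coefficients in $\{0,\pm1\}$, is P-complete, as it encodes the evaluation of Boolean circuits~\cite[Section~A.4]{GrHoRu95}. For such input, our quotes have numerators and denominators of logarithmic bit size, and are computable in logarithmic space. Membership in P is Theorem~\ref{thm:lp}.

(iii) Clear denominators. By Cramer's rule, a feasible integer system has a solution bounded by $U=\prod_l(1+|c_l|+\sum_j|a_{l,j}|)$. Divide the right-hand sides by~$U$, add the inequalities $\pm\xi_j\leq1$, and apply Theorem~\ref{thm:univ} with $d_0=0$. For $\epsilon=1$, the models in its proof have $m=2n$ and cap $4n+1$.
\end{proof}

Part~(i) excludes every criterion made of linear comparisons between a bounded number of baskets with weights $\pm1$, however many options and maturities each basket contains.

\section{A variant with two assets}\label{se:two}

So far, the state $(S_t,M_t)$ had two components, of which only one was a martingale. If both are martingales, then Theorem~\ref{thm:lp} has no analogue unless $\mathrm P=\mathrm{NP}$. Consider two frictionless assets with given initial values, and finitely many prices of calls on $X_t$, $Y_t$ and $X_t+Y_t$. We call the prices consistent if they are generated by non-negative martingales $X$ and $Y$ on a common finite filtered probability space. Hardness results for a growing number of assets are known~\cite{BePo02}. The following proof lets the maturities play the role of the assets. It uses the Khintchine polytope, as in the hardness results for persuasion and auctions in~\cite{DuXu16,GoNiRo15}.

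\begin{thm}
Consistency for two assets is NP-hard under polynomial time Turing reductions. More precisely, a consistency oracle allows one to count the solutions of the partition problem in polynomial time.
\end{thm}

\begin{proof}
Let $K\geq2$ be an integer, $X_0=1$ and $Y_0=2K^T$. Quote the calls on $Y_t$ with strikes $Y_0-K^t$, $Y_0$, $Y_0+K^t$ at $K^t$, $K^t/2$,~$0$. This forces $Y_t=Y_0+\sigma_tK^t$ with symmetric signs~$\sigma_t$. The martingale property gives $\E[\sigma_{t+1}\mid\mathcal F_t]=\sigma_t/K$. This determines the law of $\sigma=(\sigma_1,\dots,\sigma_T)$. It is invariant under $\sigma\mapsto-\sigma$, and its total variation distance from the uniform law is at most~$T/K$.

Quote the call on $X_T$ with strike~$2$ at~$0$, so that $Z=X_T-1$ satisfies $|Z|\leq1$ and $\E Z=0$. The call on $X_t+Y_t$ with strike $Y_0+1$ is then worth $(K^t+\E[Z\sigma_t])/2$. Conversely, each such function $Z$ of~$\sigma$ defines a model, through $X_t=1+\E[Z\mid\sigma_1,\dots,\sigma_t]$. The oracle therefore decides membership in the convex body
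\[
  \mathcal Z=\big\{\E[Z\sigma]:Z=Z(\sigma),\ |Z|\leq1,\ \E Z=0\big\}\subseteq[-1,1]^T.
\]
Its support function is $a\mapsto\E|a\cdot\sigma|$, attained by $Z=\sgn(a\cdot\sigma)$. Each value of $\sigma$ has probability at least~$4^{-T}$, so $\mathcal Z$ contains the ball of radius $4^{-T}$ around~$0$. For a convex body with known inner and outer balls, a membership oracle allows one to maximize linear functions in time polynomial in the input and in the number of digits of precision~\cite[Section~4.3]{GrLoSc88}.

For $a\in\mathbb Z^T\setminus\{0\}$, take $K=2^{T+2}T\|a\|_1$. Rounding then gives the exact value of
\[
  h(a)=2^{-T}\sum_{\tau\in\{\pm1\}^T}|a\cdot\tau|\in2^{-T}\mathbb Z .
\]
For an integer~$j$, the number $\frac12(|j+1|+|j-1|)-|j|$ equals $1$ if $j=0$, and $0$ otherwise. Hence $2^T(h(a_1,\dots,a_T,1)-h(a))$ is the number of sign vectors $\tau$ with $a\cdot\tau=0$.
\end{proof}

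Two questions remain open. By Example~\ref{ex:gap}, the best factor in Theorem~\ref{thm:main}~(ii) lies between $3/2$ and~$2$, and we do not know its value. Also, Theorem~\ref{thm:univ} uses many maturities. We do not know whether there is a strongly polynomial test for arbitrary strikes when the number of maturities is fixed.

\begin{thebibliography}{99}

\bibitem{BaZh16} E.~Bayraktar and Y.~Zhang, \emph{Fundamental theorem of asset pricing under transaction costs and model uncertainty}, Math. Oper. Res., 41 (2016), pp.~1039--1054.

\bibitem{BePo02} D.~Bertsimas and I.~Popescu, \emph{On the relation between option and stock prices: a convex optimization approach}, Oper. Res., 50 (2002), pp.~358--374.

\bibitem{CaMa05} P.~Carr and D.~B. Madan, \emph{A note on sufficient conditions for no arbitrage}, Finance Res. Lett., 2 (2005), pp.~125--130.

\bibitem{Co07} L.~Cousot, \emph{Conditions on option prices for absence of arbitrage and exact calibration}, J. Banking Finance, 31 (2007), pp.~3377--3397.

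\bibitem{DaHo07} M.~H.~A. Davis and D.~G. Hobson, \emph{The range of traded option prices}, Math. Finance, 17 (2007), pp.~1--14.

\bibitem{DeOn06} J.~A. De~Loera and S.~Onn, \emph{All linear and integer programs are slim 3-way transportation programs}, SIAM J. Optim., 17 (2006), pp.~806--821.

\bibitem{DoSo14} Y.~Dolinsky and H.~M. Soner, \emph{Robust hedging with proportional transaction costs}, Finance Stoch., 18 (2014), pp.~327--347.

\bibitem{DuXu16} S.~Dughmi and H.~Xu, \emph{Algorithmic Bayesian persuasion}, in Proc. 48th ACM Symposium on Theory of Computing, 2016, pp.~412--425.

\bibitem{GeGu19} S.~Gerhold and I.~C. G\"ul\"um, \emph{Peacocks nearby: approximating sequences of measures}, Stochastic Process. Appl., 129 (2019), pp.~2406--2436. arXiv:1512.06640.

\bibitem{GeGu20} S.~Gerhold and I.~C. G\"ul\"um, \emph{Consistency of option prices under bid-ask spreads}, Math. Finance, 30 (2020), pp.~377--402. arXiv:1608.05585.

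\bibitem{GoNiRo15} P.~Gopalan, N.~Nisan, and T.~Roughgarden, \emph{Public projects, Boolean functions, and the borders of Border's theorem}, in Proc. 16th ACM Conference on Economics and Computation, 2015.

\bibitem{GrHoRu95} R.~Greenlaw, H.~J. Hoover, and W.~L. Ruzzo, \emph{Limits to Parallel Computation: P-Completeness Theory}, Oxford University Press, 1995.

\bibitem{GrLoSc88} M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver, \emph{Geometric Algorithms and Combinatorial Optimization}, Springer, 1988.

\bibitem{HiPrRoYo11} F.~Hirsch, C.~Profeta, B.~Roynette, and M.~Yor, \emph{Peacocks and Associated Martingales, with Explicit Constructions}, Springer, 2011.

\bibitem{HoNe17} D.~Hobson and A.~Neuberger, \emph{Model uncertainty and the pricing of American options}, Finance Stoch., 21 (2017), pp.~285--329.

\bibitem{JoKa95} E.~Jouini and H.~Kallal, \emph{Martingales and arbitrage in securities markets with transaction costs}, J. Econom. Theory, 66 (1995), pp.~178--197.

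\bibitem{Le26} M.~Lee, \emph{Multi-maturity consistency of option prices under bounded bid-ask spreads: a minimal obstruction and an exact two-date basket operator}, arXiv:2607.27649, 2026.

\bibitem{LiNuShTi26} B.~Liang, M.~Nutz, S.~Sheng, and V.~Tissot-Daguette, \emph{Bid--ask martingale optimal transport}, arXiv:2603.24605, 2026.

\bibitem{MuSt02} A.~M\"uller and D.~Stoyan, \emph{Comparison Methods for Stochastic Models and Risks}, Wiley, 2002.

\bibitem{RoWrDy88} T.~Robertson, F.~T. Wright, and R.~L. Dykstra, \emph{Order Restricted Statistical Inference}, Wiley, 1988.

\bibitem{RoToZa08} A.~Roux, K.~Tokarz, and T.~Zastawniak, \emph{Options under proportional transaction costs: an algorithmic approach to pricing and hedging}, Acta Appl. Math., 103 (2008), pp.~201--219.

\bibitem{Sm98} S.~Smale, \emph{Mathematical problems for the next century}, Math. Intelligencer, 20 (1998), no.~2, pp.~7--15.

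\bibitem{St65} V.~Strassen, \emph{The existence of probability measures with given marginals}, Ann. Math. Statist., 36 (1965), pp.~423--439.

\end{thebibliography}

\end{document}
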